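\documentclass{amsart}
\usepackage{amssymb}
\def\Ascr{{\mathcal A}}
\def\Bscr{{\mathcal B}}
\def\Cscr{{\mathcal C}}
\def\Dscr{{\mathcal D}}
\def\Hscr{{\mathcal H}}
\def\Oscr{{\mathcal O}}
\def\Pscr{{\mathcal P}}
\def\Qscr{{\mathcal Q}}
\def\Tscr{{\mathcal T}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\ch}{ch}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Slicing a phantom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A phantom category has no stability condition, because its Grothendieck
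group is zero. Kuznetsov, Liu and Perry asked whether one can at least
induce slicings on phantoms. We show that this can be done for Krah's
phantom, starting from a Bridgeland stability condition on the ambient
surface. After an arbitrarily small relabelling of the phases the induced
slicing is locally finite.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a smooth projective surface over $\CC$ and let $L_1,\ldots,L_n$
be an exceptional collection of line bundles on $X$. Put
\[
\Ascr=\{A\in D^b(\coh(X))\mid \RHom(L_i,A)=0\text{ for all }i\}.
\]
It may happen that $\Ascr$ is non-zero although its Grothendieck group and
its Hochschild homology vanish. An admissible subcategory with this
property is called a \emph{phantom}. The first phantoms were found in
\cite{BGKS,GO}, and Krah \cite{Krah} constructed one on the blowup of
$\PP^2$ in ten general points.

A stability condition \cite{Bridgeland} consists of a central charge and a
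\emph{slicing}, that is, a family of subcategories of semistable objects,
indexed by real phases, for which Harder--Narasimhan filtrations exist. On
a phantom there is no room for a central charge. Nevertheless Kuznetsov,
Liu and Perry \cite{KLP} proved that almost all known phantoms carry a
bounded $t$-structure, induced from the ambient variety. More examples are
given in \cite{MXY}. In the introduction of \cite{KLP} it is asked whether
one can also induce slicings on phantoms, as a substitute for stability
conditions.

Of course a bounded $t$-structure can be viewed as a slicing with only
integer phases. For a phantom such a slicing is never locally finite,
since a non-zero abelian category of finite length has a non-zero
Grothendieck group. In fact, by a result of Y.~Liu (see \cite[\S1]{KLP}),
the heart of a bounded $t$-structure on a phantom is not even noetherian.
So the difficulty is the following. Given a slicing $\Pscr$ on
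$D^b(\coh(X))$, one may hope to induce a $t$-structure on $\Ascr$ for every
real number $\phi$. But no chain condition is available in the hearts to
ensure that this continuum of $t$-structures cuts each object into
finitely many pieces.

We prove that it does so all the same.

\begin{theorem}\label{mainthm}
Suppose that $\Hom(L_i,L_j)=\Ext^1(L_i,L_j)=0$ for $i\ne j$. Then there is
a stability condition $(Z,\Pscr)$ on $D^b(\coh(X))$ with the following
properties.
\begin{enumerate}
\item There is a unique slicing $\Qscr$ on $\Ascr$ such that
\[
\Qscr(<\phi)=\Ascr\cap\Pscr(<\phi)\qquad\text{for all }\phi\in\RR.
\]
\item For every $\epsilon>0$ the slicing $\Qscr$ becomes locally finite
after an order preserving relabelling which moves each phase by at most
$\epsilon$.
\end{enumerate}
The hypothesis holds for Krah's collection. In particular there exists a
phantom with a locally finite slicing.
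\end{theorem}

The relabelling changes neither the semistable objects nor the
Harder--Narasimhan filtrations. We make no claim about the openness of
semistability or the properness of moduli spaces, which are also asked
about in \cite{KLP}.

Theorem \ref{mainthm} will be deduced from a statement about arbitrary
triangulated categories, Theorem \ref{abstractthm}. The individual
$t$-structures are obtained by the method of \cite{KLP}, using a torsion
pair determined by the objects which are to be discarded. For the
exceptional curve of a blowup this technique appears in \cite{VdB}. The new
ingredient is the finiteness argument in Lemmas \ref{tail} and
\ref{length}. It rests on the fact that an object of $\Ascr$ whose induced
phases lie in a suitable short interval is the projection of a single one
of its cohomology objects in the ambient category.

Slicings on quotient categories were constructed earlier in \cite{BPPW},
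under the assumption that the subcategory which is divided out meets every
heart of the slicing in a Serre subcategory. We do not make this
assumption.

\section{Slicings}
We recall what we need from \cite{Bridgeland}. Let $\Dscr$ be a
triangulated category. A \emph{filtration} of $Y\in\Dscr$ with
\emph{factors} $C_1,\ldots,C_m$ is a sequence of distinguished triangles
\[
Y_{j-1}\to Y_j\to C_j\to\qquad(1\le j\le m)
\]
with $Y_0=0$ and $Y_m=Y$. A \emph{slicing} $\Pscr$ is a family of full
additive subcategories $\Pscr(\phi)$, $\phi\in\RR$, such that
$\Pscr(\phi+1)=\Pscr(\phi)[1]$, such that
$\Hom(\Pscr(\phi),\Pscr(\psi))=0$ for $\phi>\psi$, and such that every
$Y\neq0$ has a filtration with non-zero factors $C_j\in\Pscr(\phi_j)$,
where $\phi_1>\cdots>\phi_m$. The $C_j$ are the \emph{HN factors} of $Y$,
and we write $\phi^+(Y)=\phi_1$.

For an interval $I$ let $\Pscr(I)$ be the extension closure of the
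$\Pscr(\phi)$ with $\phi\in I$. We use the obvious abbreviations
$\Pscr(<\phi)$, $\Pscr(\ge\phi)$ and so on. For every $\phi$ there is a
functorial triangle
\[
Y_{\ge\phi}\to Y\to Y_{<\phi}\to
\]
with $Y_{\ge\phi}\in\Pscr(\ge\phi)$ and $Y_{<\phi}\in\Pscr(<\phi)$. The
category
\[
\Hscr_\phi=\Pscr([\phi-1,\phi))
\]
is the heart of a bounded $t$-structure, whose objects in non-negative
degrees form $\Pscr(<\phi)$. Therefore the functor
\[
h_\phi:\Pscr(<\phi)\to\Hscr_\phi,\qquad Y\mapsto Y_{\ge\phi-1}
\]
sends a triangle $Y'\to Y\to Y''\to$ with terms in $\Pscr(<\phi)$ to an
exact sequence
\begin{equation}\label{leftexact}
0\to h_\phi Y'\to h_\phi Y\to h_\phi Y''.
\end{equation}
If $\phi-1<c<\phi$ then $\Pscr([c,\phi))$ is a torsion class in
$\Hscr_\phi$, and the torsion part of $M\in\Hscr_\phi$ is $M_{\ge c}$.

Let us say that an extension closed subcategory $\Cscr\subset\Dscr$ has
\emph{bounded filtrations} if for every $Y\in\Cscr$ there is a bound on the
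length of the filtrations of $Y$ with non-zero factors in $\Cscr$. If $I$
has length less than one then $\Pscr(I)$ is quasi-abelian, and its strict
short exact sequences are the triangles with terms in $\Pscr(I)$
\cite[\S4]{Bridgeland}. So if $\Pscr(I)$ has bounded filtrations then it is
of finite length. The slicing is \emph{locally finite} if there is an
$\epsilon>0$ such that $\Pscr(I)$ is of finite length for all open
intervals $I$ of length $\epsilon$.

A \emph{relabelling} is a strictly increasing, not necessarily continuous,
map $f:\RR\to\RR$ with $f(\phi+1)=f(\phi)+1$. It turns $\Pscr$ into the
slicing $f_\ast\Pscr$ given by $(f_\ast\Pscr)(f(\phi))=\Pscr(\phi)$ and
$(f_\ast\Pscr)(\psi)=0$ for $\psi\notin f(\RR)$.

A \emph{stability condition} is a slicing $\Pscr$ together with a
homomorphism $Z:K_0(\Dscr)\to\CC$ which maps the non-zero objects of
$\Pscr(\phi)$ to $\RR_{>0}e^{i\pi\phi}$. We call it \emph{rational} if the
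image of $Z$ lies in $\frac1N\ZZ[i]$ for some $N$. In that case each
$\Pscr(\phi)$ is an abelian category of finite length. Its simple objects
are called \emph{stable}. We call $b\in\RR$ a \emph{lattice phase} if the
line $\RR e^{i\pi b}$ contains a non-zero element of $\ZZ[i]$. Lattice
phases are dense, and they include all $\phi$ with $\Pscr(\phi)\ne0$.

\begin{lemma}\label{forms}
Let $(Z,\Pscr)$ be a rational stability condition.
\begin{enumerate}
\item If $\phi-1<c<\phi$ then there is a homomorphism
$\ell:K_0(\Dscr)\to\ZZ$ which is positive on the non-zero objects of
$\Pscr([c,\phi))$.
\item If $b$ is a lattice phase then there is a homomorphism
$\ell_b:K_0(\Dscr)\to\ZZ$ such that $\ell_b(M)\ge0$ for all
$M\in\Hscr_b$, with equality only if $M\in\Pscr(b-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The closed sector between the arguments $\pi c$ and $\pi\phi$ has aperture
less than $\pi$. Hence there is a linear form on $\CC=\RR^2$ with rational
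coefficients which is positive on its non-zero elements. For $\ell$ we
compose $Z$ with a suitable multiple of this form. For $\ell_b$ we take a
suitable positive multiple of $\operatorname{Im}(e^{-i\pi(b-1)}Z)$.
\end{proof}

\section{Compatible semi-orthogonal decompositions}\label{compat}
Let $\Dscr=\langle\Ascr,\Bscr\rangle$ be a semi-orthogonal decomposition
\cite{Bondal}. Thus $\Ascr$ and $\Bscr$ are strictly full triangulated
subcategories with $\Hom(\Bscr,\Ascr)=0$, and every $Y\in\Dscr$ sits in a
functorial triangle
\begin{equation}\label{sod}
qY\to Y\to pY\to
\end{equation}
with $qY\in\Bscr$ and $pY\in\Ascr$. The functor $p$ is left adjoint to the
inclusion of $\Ascr$ and has kernel $\Bscr$. The functor $q$ is right
adjoint to the inclusion of $\Bscr$.

Let $(Z,\Pscr)$ be a rational stability condition on $\Dscr$. We write
$\Bscr(I)=\Bscr\cap\Pscr(I)$ and
\[
\Phi=\{\phi\in\RR\mid\Bscr(\phi)\ne0\}.
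\]
We say that $\Bscr$ is \emph{compatible} with $(Z,\Pscr)$ if the following
conditions hold.
\begin{enumerate}
\item[(C1)] The HN factors of an object of $\Bscr$ lie in $\Bscr$.
\item[(C2)] $\Bscr(\phi)$ is closed under subobjects in $\Pscr(\phi)$, for
every $\phi$.
\item[(C3)] $\Phi$ is finite modulo $\ZZ$.
\end{enumerate}
Note that nothing is required of $\Ascr$.

\begin{lemma}\label{criterion}
Suppose that $\Dscr$ is linear over a field and that $\Bscr$ is generated
by an exceptional collection $S_1,\ldots,S_n$ of stable objects with phases
$\phi_1,\ldots,\phi_n$. If
\[
\Hom(S_i,S_j[k])=0\qquad\text{whenever $i\ne j$ and $\phi_j+k<\phi_i+1$}
\]
then $\Bscr$ is compatible with $(Z,\Pscr)$.
\end{lemma}
\begin{proof}
An object of $\Bscr$ has a filtration whose factors are shifts of the
$S_i$. Suppose that a factor $S'$ is immediately followed by a factor $S''$
of larger phase. The two are glued by a map $S''\to S'[1]$, which by
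hypothesis is either zero or an isomorphism. By the octahedral axiom we may
interchange the two factors in the first case and delete them in the
second. After finitely many such moves the phases are non-increasing.

Hence the HN factors of an object of $\Bscr$ have Jordan--H\"older
filtrations whose factors are shifts of the $S_i$. This implies (C1), (C2)
and (C3).
\end{proof}

The next lemma will be our only means of controlling the functor $p$.

\begin{lemma}\label{projection}
Suppose that $\Bscr$ is compatible with $(Z,\Pscr)$. Let
$G\in\Pscr(\le\phi)$ satisfy $\Hom(\Bscr(>\phi-1),G)=0$. Then
$qG\in\Bscr(\le\phi-1)$ and $pG\in\Pscr(\le\phi)$. If moreover
$G\in\Pscr(<\phi)$ then $pG\in\Pscr(<\phi)$.
\end{lemma}
\begin{proof}
If $qG\neq0$ then its first HN factor lies in $\Bscr$ by (C1). It has a
non-zero map to $qG$ and hence, by adjointness, to $G$. So its phase is at
most $\phi-1$. By \eqref{sod} it follows that $pG\in\Pscr(\le\phi)$.

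Now let $G\in\Pscr(<\phi)$ and suppose that $pG\notin\Pscr(<\phi)$. Then
there is a stable object $F$ of phase $\phi$ with a non-zero map
$F\to pG$. Since $\Hom(F,G)=0$, the composition $F\to pG\to qG[1]$ is
non-zero. It factors through $(qG[1])_{\ge\phi}$, which lies in
$\Bscr(\phi)$. As $F$ is simple in $\Pscr(\phi)$, (C2) gives $F\in\Bscr$.
This contradicts $\Hom(\Bscr,\Ascr)=0$.
\end{proof}

\section{Inducing a slicing}
Throughout this section $(Z,\Pscr)$ is a rational stability condition on
$\Dscr=\langle\Ascr,\Bscr\rangle$, and $\Bscr$ is compatible with it. The
notations $Y_{\ge\phi}$, $Y_{<\phi}$ and $\phi^+(Y)$ for an object $Y$
always refer to $\Pscr$. We introduce the subcategories
\begin{align*}
\Ascr^{<\phi}&=\Ascr\cap\Pscr(<\phi),\\
\Ascr^{\ge\phi}&=\{A\in\Ascr\mid\Hom(A,\Ascr^{<\phi})=0\},\\
\Ascr^{[a,b)}&=\Ascr^{\ge a}\cap\Ascr^{<b}.
\end{align*}
All of them are closed under extensions. Furthermore $\Ascr^{<\phi}$ is
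closed under $[-1]$ and $\Ascr^{\ge\phi}$ is closed under $[1]$. By
adjointness
\begin{equation}\label{aisle}
p\bigl(\Pscr(\ge\phi)\bigr)\subset\Ascr^{\ge\phi}.
\end{equation}
We call an interval $[a,b)$ \emph{short} if $a<b<a+1$, if $b$ is a lattice
phase, and if the open interval $(a,b)$ does not meet $\Phi$.

\begin{theorem}\label{abstractthm}
Put $\Qscr(\phi)=\Ascr^{\ge\phi}\cap\Pscr(\le\phi)$.
\begin{enumerate}
\item $\Qscr$ is a slicing of $\Ascr$. It is the only one such that
$\Qscr(<\phi)=\Ascr^{<\phi}$ for all $\phi$.
\item If $[a,b)$ is short then $\Qscr([a,b))$ has bounded filtrations.
\item For every $\epsilon>0$ there is a relabelling $f$ with
$|f(\phi)-\phi|\le\epsilon$ for all $\phi$ such that $f_\ast\Qscr$ is
locally finite.
\end{enumerate}
\end{theorem}

The proof requires three lemmas. The first is a variant of the main theorem
of \cite{KLP}. We give the argument since $\Hscr_\phi$ need be neither
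noetherian nor artinian.

\begin{lemma}\label{truncation}
For every $\phi\in\RR$ and $A\in\Ascr$ there is a triangle
$A'\to A\to A''\to$ with $A'\in\Ascr^{\ge\phi}$ and
$A''\in\Ascr^{<\phi}$.
\end{lemma}
\begin{proof}
Let $\Tscr$ consist of the objects of $\Hscr_\phi$ which have a finite
filtration whose factors are quotients, in $\Hscr_\phi$, of objects of
$\Bscr((\phi-1,\phi))$. If $B/K$ is such a quotient then
$p(B/K)\cong p(K[1])$, and $K[1]\in\Pscr(\ge\phi)$. So \eqref{aisle} gives
\begin{equation}\label{torsion}
p(\Tscr)\subset\Ascr^{\ge\phi}.
\end{equation}
By (C3) there is a $c\in(\phi-1,\phi)$ such that $(\phi-1,c)$ does not meet
$\Phi$. By (C1) we then have $\Tscr\subset\Pscr([c,\phi))$. Choose $\ell$
as in Lemma \ref{forms}(1).

Put $M=h_\phi(A_{<\phi})$. A subobject $T\subset M$ with $T\in\Tscr$ is
contained in $M_{\ge c}$, and $M_{\ge c}/T\in\Pscr([c,\phi))$. Hence
$\ell(T)\le\ell(M_{\ge c})$, and we may choose $T$ with $\ell(T)$ maximal.
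Then
\begin{equation}\label{free}
\Hom\bigl(\Bscr((\phi-1,\phi)),M/T\bigr)=0,
\end{equation}
for the image of a non-zero map would allow us to enlarge $T$.

Let $G$ be the cone of $T\to M\to A_{<\phi}$. There is a triangle
\[
M/T\to G\to A_{<\phi-1}\to.
\]
So $G\in\Pscr(<\phi)$, and by \eqref{free} and (C1) we have
$\Hom(\Bscr(>\phi-1),G)=0$. Lemma \ref{projection} yields
$pG\in\Ascr^{<\phi}$.

Complete $A\to A_{<\phi}\to G$ to a triangle $Y\to A\to G\to$. Then $Y$ has
a filtration with factors $A_{\ge\phi}$ and $T$, so that
$pY\in\Ascr^{\ge\phi}$ by \eqref{aisle} and \eqref{torsion}. The triangle
$pY\to A\to pG\to$ is the required one.
\end{proof}

By rotating the triangle in Lemma \ref{truncation} one sees that
\begin{equation}\label{nested}
A\in\Ascr^{[a,b)},\ a\le\phi\le b\quad\Longrightarrow\quad
A'\in\Ascr^{[\phi,b)},\ A''\in\Ascr^{[a,\phi)}.
\end{equation}
Observe also that if $[a,b)$ is short then $(a-1,b-1)$ does not meet
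$\Phi$, so that by (C1)
\begin{equation}\label{gap}
\Bscr(>a-1)\subset\Pscr(\ge b-1).
\end{equation}

\begin{lemma}\label{tail}
Let $[a,b)$ be short and let $A\in\Ascr^{[a,b)}$. Then
$A_{<b-1}\in\Bscr$. Consequently the natural map $p(h_bA)\to A$ is an
isomorphism.
\end{lemma}
\begin{proof}
Put $G=A_{<b-1}$. Since $b-1<a$ we have $G\in\Pscr(<a)$, and by \eqref{gap}
we have $\Hom(\Bscr(>a-1),G)=0$. Thus $pG\in\Ascr^{<a}$ by Lemma
\ref{projection}. The triangle $h_bA\to A\to G\to$ gives an exact sequence
\[
\Hom((h_bA)[1],pG)\to\Hom(G,pG)\to\Hom(A,pG).
\]
The first term vanishes because $(h_bA)[1]\in\Pscr(\ge b)$. The last term
vanishes because $A\in\Ascr^{\ge a}$. Hence
$\Hom(pG,pG)=\Hom(G,pG)=0$, and so $pG=0$.
\end{proof}

\begin{lemma}\label{length}
Let $[a,b)$ be short and let $A\in\Ascr^{[a,b)}$. A filtration of $A$ with
non-zero factors in $\Ascr^{[a,b)}$ has at most $\ell_b(h_bA)$ factors.
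\end{lemma}
\begin{proof}
Let $A_{j-1}\to A_j\to C_j\to$, $1\le j\le m$, be such a filtration. All
$A_j$ lie in $\Ascr^{[a,b)}$. By \eqref{leftexact} we obtain a chain
\[
0=h_bA_0\subset h_bA_1\subset\cdots\subset h_bA_m=h_bA
\]
in $\Hscr_b$, and $N_j=h_bA_j/h_bA_{j-1}$ is a subobject of $h_bC_j$. It is
enough to show that $\ell_b(N_j)>0$ for every $j$.

By Lemma \ref{tail} the functor $p$ takes the inclusion
$h_bA_{j-1}\to h_bA_j$ to a map isomorphic to $A_{j-1}\to A_j$. Comparing
cones we find
\[
pN_j\cong C_j.
\]
For $B\in\Bscr(>a-1)$ we have $B\in\Pscr(\ge b-1)$ by \eqref{gap}, and
therefore
\[
\Hom(B,N_j)\subset\Hom(B,h_bC_j)=\Hom(B,C_j)=0.
\]
Suppose now that $\ell_b(N_j)=0$. Then
$N_j\in\Pscr(b-1)\subset\Pscr(<a)$, and Lemma \ref{projection} shows that
$C_j\cong pN_j$ lies in $\Ascr^{<a}$. As $C_j$ also lies in
$\Ascr^{\ge a}$, it is zero, contrary to our assumption.
\end{proof}

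\begin{proof}[Proof of Theorem \ref{abstractthm}]
By adding lattice phases to $\Phi$ we obtain a strictly increasing sequence
$(a_k)_{k\in\ZZ}$ and an $r>0$ such that $a_{k+r}=a_k+1$ and such that all
the intervals $[a_k,a_{k+1})$ are short.

Clearly $\Qscr(\phi+1)=\Qscr(\phi)[1]$. If $\phi>\psi$ then
$\Qscr(\psi)\subset\Ascr^{<\phi}$, whence
$\Hom(\Qscr(\phi),\Qscr(\psi))=0$. We have to construct HN filtrations.

Any $A\in\Ascr$ lies in $\Pscr([a_k,a_l))$ for some $k<l$, and hence in
$\Ascr^{[a_k,a_l)}$. We truncate $A$ at $a_{k+1},\ldots,a_{l-1}$ by means
of Lemma \ref{truncation}. In view of \eqref{nested} it then suffices to
show that, for $[a,b)$ short, a non-zero $A\in\Ascr^{[a,b)}$ has an HN
filtration with phases in $[a,b)$.

Put $\phi=\phi^+(A)$. Since $A\notin\Ascr^{<a}$ we have $\phi\in[a,b)$. Let
$A'\to A\to A''\to$ be the triangle of Lemma \ref{truncation} for this
$\phi$. Then $A'\ne0$ because $A\notin\Ascr^{<\phi}$. Moreover $A'$ has a
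filtration with factors $A''[-1]$ and $A$, so it lies in $\Pscr(\le\phi)$.
Thus $A'\in\Qscr(\phi)$, whereas $A''\in\Ascr^{[a,\phi)}$. If $A''\ne0$ we
repeat the construction with $A''$, which yields a strictly smaller phase.
After $m$ steps the octahedral axiom provides a filtration of $A$ with at
least $m$ non-zero factors in $\Ascr^{[a,b)}$. By Lemma \ref{length} the
process stops. Hence $\Qscr$ is a slicing.

We have $\Qscr(\ge\phi)\subset\Ascr^{\ge\phi}$ and
$\Qscr(<\phi)\subset\Ascr^{<\phi}$. Since $\Qscr(\ge\phi)$ and
$\Qscr(<\phi)$ are each other's $\Hom$-orthogonals in $\Ascr$, and since
$\Hom(\Ascr^{\ge\phi},\Ascr^{<\phi})=0$, both inclusions are equalities.
Any slicing is determined by the categories $\Qscr(<\phi)$, because these
determine $\Qscr(\ge\phi)$ and
$\Qscr(\le\phi)=\bigcap_{\psi>\phi}\Qscr(<\psi)$. This proves (1). It also
shows that $\Qscr([a,b))=\Ascr^{[a,b)}$, so that (2) is Lemma \ref{length}.

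For (3) we may assume that $\epsilon<a_{k+1}-a_k$ for all $k$. Let $f$ map
$[a_k,a_{k+1})$ affinely onto $[a_k,a_{k+1}-\epsilon)$. An open interval
$I$ of length $\epsilon$ meets at most one of the latter intervals. So
$(f_\ast\Qscr)(I)$ is contained in some $\Qscr([a_k,a_{k+1}))$, and it has
bounded filtrations by (2).
\end{proof}

\begin{remark}
There is no conflict between Lemma \ref{length} and $K_0(\Ascr)=0$. The
functor $h_b$ is only left exact, so the bound $\ell_b(h_bA)$ is not
additive in $A$. For want of a central charge we also do not assert that
the categories $\Qscr(\phi)$ are abelian. They are quasi-abelian of finite
length.
\end{remark}

By (2) and the density of the lattice phases, every point outside $\Phi$
has a neighborhood $I$ for which $\Qscr(I)$ is of finite length. Our
argument says nothing about intervals having a point of $\Phi$ in their
interior, and this is the reason for the relabelling.

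\begin{question}
Under which conditions is $\Qscr$ itself locally finite?
\end{question}

\section{The case of surfaces}
We now prove Theorem \ref{mainthm}. Let $X$, $L_1,\ldots,L_n$ and $\Ascr$
be as in that theorem, put $\Dscr=D^b(\coh(X))$, and let $\Bscr$ be the
triangulated subcategory generated by the $L_i$. Then
$\Dscr=\langle\Ascr,\Bscr\rangle$ \cite{Bondal}. We need a rational
stability condition with which $\Bscr$ is compatible.

Fix an ample divisor $\omega$. We write $r$ for the rank, and we put
$d=\omega\cdot c_1$ and $e=\ch_2$. Since tensoring with a line bundle is an
autoequivalence, we may assume that $d(L_i)>0$ for all $i$. Let $\Cscr$ be
the heart consisting of the complexes $Y$ with cohomology in degrees $-1$
and $0$ such that $H^{-1}(Y)$ is torsion free with all its slopes $\le0$,
and such that $H^0(Y)$ modulo torsion has all its slopes $>0$. Here the
slopes of a torsion free sheaf are the values of $d/r$ on the factors of
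its Harder--Narasimhan filtration for $d/r$. By \cite[\S2]{AB}, for every
rational number $s>0$ there is a stability condition $(Z_s,\Pscr_s)$ with
\[
\Pscr_s((0,1])=\Cscr,\qquad Z_s=tr-e+isd,\qquad t=s^2\omega^2/2.
\]
It is rational. For objects of $\Cscr$ with $d>0$ the phase is an
increasing function of $\nu=(e-tr)/d$. The following large volume statement
is well known, and we include a proof for convenience.

\begin{lemma}\label{largevolume}
Let $L$ be a torsion free sheaf of rank one with $d(L)>0$. If $s$ exceeds a
bound depending only on $d(L)$ and $e(L)$, then $L$ is stable for
$(Z_s,\Pscr_s)$, with phase in $(0,1)$.
\end{lemma}
\begin{proof}
Put $\delta=d(L)$. Let $G$ be a non-zero proper subobject of $L$ in
$\Cscr$. Then $G$ is a sheaf, and the kernel of the map of sheaves
$G\to L$ is $H^{-1}(L/G)$. So $G$ is torsion free, its slopes are positive,
and $1\le d(G)\le\delta$. Applying the Bogomolov inequality and the Hodge
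index theorem to the slope semistable factors $G_j$ of $G$ we get
\[
e(G)\le\sum_j\frac{d(G_j)^2}{2\omega^2r(G_j)}\le\frac{\delta^2}2.
\]
If $r(G)/d(G)>1/\delta$ then the difference is at least $1/\delta^2$. Hence
\[
\nu(G)-\nu(L)\le\frac{\delta^2}2+|e(L)|-\frac t{\delta^2},
\]
which is negative for large $s$. Otherwise $r(G)=1$ and $d(G)=\delta$. Then
$L/G$ has phase $1$, and again the phase of $G$ is smaller than that of
$L$.
\end{proof}

Take $s$ so large that all $L_i$ are stable, with phases $\phi_i\in(0,1)$.
The inequality $\phi_j+k<\phi_i+1$ forces $k\le1$, and for such $k$ and
$i\neq j$ we have $\Hom(L_i,L_j[k])=0$ by hypothesis. So $\Bscr$ is
compatible with $(Z_s,\Pscr_s)$ by Lemma \ref{criterion}. Parts (1) and (2)
of Theorem \ref{mainthm} now follow from Theorem \ref{abstractthm}.

It remains to treat Krah's example. Let $X$ be the blowup of $\PP^2$ in ten
general points. Let $H$ be the pullback of a line, let $E_1,\ldots,E_{10}$
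be the exceptional curves, and put
\[
E=\sum_jE_j,\qquad D_i=-6H+2E-E_i,\qquad F=-19H+6E.
\]
The main theorem of \cite{Krah} states that
\[
\Oscr_X,\ \Oscr_X(D_1),\ \ldots,\ \Oscr_X(D_{10}),\ \Oscr_X(F),\
\Oscr_X(2F)
\]
is an exceptional collection whose orthogonal $\Ascr$ is a phantom. We have
to see that $H^0(\Oscr_X(D))=H^1(\Oscr_X(D))=0$ whenever $D$ is a later
member of the collection minus an earlier one. Computations of this kind
are in \cite{Krah,Mattoo}, and we recall how they go.

For $D=D_j-D_i=E_i-E_j$ all cohomology vanishes, by the exact sequence
\[
0\to\Oscr_X(-E_j)\to\Oscr_X(E_i-E_j)\to\Oscr_{E_i}(-1)\to0.
\]
The other differences are listed below. We write $(m;m_1,\ldots,m_{10})$
for $mH-\sum m_jE_j$, up to a permutation of the points, and exponents
denote repetition.
\[
\begin{array}{c|ccccc}
D&D_i&F&2F&F-D_i&2F-D_i\\ \hline
K_X-D&(3;1^9,0)&(16;5^{10})&(35;11^{10})&(10;4,3^9)&(29;10,9^9)\\
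\chi(K_X-D)&1&3&6&2&5
\end{array}
\]
In each case $H\cdot D<0$, so that $H^0(\Oscr_X(D))=0$. Dumnicki and
Jarnicki \cite{DJ} proved the Harbourne--Hirschowitz conjecture for
multiplicities at most $11$. In particular, for general points, a class
with $11\ge m_1\ge\cdots\ge m_{10}\ge0$ and $m\ge m_1+m_2+m_3$ satisfies
$h^0=\max(\chi,0)$. This applies to the five classes $K_X-D$. They have
$\chi>0$ and $h^2=0$, and hence $h^1=0$. Serre duality gives
$H^1(\Oscr_X(D))=0$, which completes the proof of Theorem \ref{mainthm}.

Let us finally exhibit some semistable objects in the phantom.

\begin{proposition}
Let $\Ascr$ be Krah's phantom and fix $n_0\ge0$. For $s$ sufficiently large
there are distinct phases $\psi_0,\ldots,\psi_{n_0}$ such that
$\Qscr(\psi_k)$ contains a family of objects $A_W$, indexed by the
subschemes $W\subset X$ of length $k$, with $\Hom(A_W,A_W)=\CC$ and
$\Hom(A_W,A_{W'})=0$ for $W\ne W'$.
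\end{proposition}
\begin{proof}
Choose a line bundle $N$ with $H\cdot N<H\cdot L_i$ and $d(N)>d(L_i)$ for
all $i$. This is possible, since adding a multiple of $E_1$ increases $d$
without changing the intersection number with $H$. Put $F_W=I_W\otimes N$
and $A_W=pF_W$. By Lemma \ref{largevolume} and the formula for $\nu$, if
$s$ is large then all $F_W$ with $W$ of length $k\le n_0$ are stable, of a
phase $\psi_k$ with $\max_i\phi_i<\psi_k<1$. The $\psi_k$ are distinct.

The category $\Bscr(>\psi_k-1)$ is the extension closure of the $L_i[j]$
with $j\ge0$, and $\Hom(L_i,F_W)=0$ because $H$ is nef. So Lemma
\ref{projection} and \eqref{aisle} give $A_W\in\Qscr(\psi_k)$. Since
$\psi_k\notin\Phi$, the same lemma shows that $qF_W[1]\in\Pscr(<\psi_k)$.
For $W$ and $W'$ of length $k$ the triangle \eqref{sod} therefore yields
\[
\Hom(A_W,A_{W'})=\Hom(F_W,pF_{W'})=\Hom(F_W,F_{W'}).
\]
The last group is $\CC$ if $W=W'$ and zero otherwise.
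\end{proof}

\begin{remark}
Theorem \ref{mainthm} also applies to the quasi-phantoms orthogonal to the
exceptional collections $\Oscr,\Oscr(-1),\Oscr(-2)$ on the fake projective
planes of \cite{GKMS}, where its hypothesis is Kodaira vanishing. It applies
as well to the orthogonal of ten mutually orthogonal line bundles on a
generic Enriques surface. The phantoms of \cite{GO}, which live on products
of surfaces, are not covered.
\end{remark}

\end{document}
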